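# Optimal two-body bounds on the ground state of one-dimensional matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motivated by the lack of error estimates for quantum chains, we ask how closely the two-body problem determines the ground state of one-dimensional matter. For any nearest-neighbor potential and any pressure, we prove that the enthalpy per particle equals that of a single dimer whose De Boer number $\lambda_0$ is multiplied by a factor between $2\sqrt2/\pi\simeq0.900$ and $1$. Neither limit can be improved. For the Morse chain this confines the reduced energy of the liquid between $-(1-2\lambda_0)^2$ and $-(1-\pi\lambda_0/\sqrt2)^2$, which excludes the published values for molecular deuterium, neon and argon. A refinement shows that evaporation occurs exactly at the dimer threshold. We also derive the critical equation of state of the Morse chain. The zero-pressure bounds and the threshold result are extended to Lennard-Jones matter with all pairs interacting.

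## I. INTRODUCTION

By the quantum theorem of corresponding states, the reduced energy $E^*$ of a family of substances is a single function of De Boer's number $\lambda_0$. Kolomeisky, Qi and Timmins [1] estimated this function for a chain with nearest-neighbor Morse forces. They found a Luttinger liquid that evaporates discontinuously into a diatomic gas at $\lambda_0\simeq0.3365$. The dimers then dissociate at $\lambda_{02}=\sqrt2/\pi$.

Their calculation replaces the surroundings of a bond by a harmonic Debye bath, and its error is not controlled. The other work closest to ours is the following.

(i) Correlated variational calculations [2] suggested that a many-body bound state exists only when the dimer is bound.

(ii) Law and Feldman [3] showed, for nearest-neighbor forces, that the energy per particle is at most the dimer energy and that no molecular gas is a ground state. They placed evaporation at the dimer threshold on variational grounds, and asked for a rigorous description of the critical point.

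(iii) Lower bounds are usually obtained by splitting the Hamiltonian into few-body parts [4]. Giving each bond half the kinetic energy of its two particles bounds the chain by a dimer with $\hbar^2$ replaced by $\hbar^2/2$.

(iv) Pricoupenko and Petrov [5], following Bulgac [6], gave a mean-field theory of a dilute one-dimensional liquid with pair attraction and three-body repulsion.

Here we replace the factor $1/2$ in (iii) by its optimal value $8/\pi^2$. To our knowledge this inequality is new. It makes the lower bound exact for a harmonic chain, and it holds for arbitrary anharmonicity.

Section II defines the problem and states the main result, which is proved in Section III. Section IV treats zero pressure and locates the evaporation point. Section V treats finite pressure and the critical region. Section VI discusses particular substances and distant neighbors.

## II. FORMULATION OF THE PROBLEM

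Set $\hbar=m=l=1$, where $l$ is the range of the potential. Consider $N+1$ ordered particles with bond variables $r_1,\dots,r_N$ in an open interval $J$. For impenetrable particles $J=(0,\infty)$. For the Morse potential we follow Ref. [1] and take $J=\mathbb R$. The Hamiltonian at pressure $p\ge0$ is

$$
H_N=K+\sum_{j=1}^N[V(r_j)+pr_j],\qquad K=-\frac12\sum_{i,j}D_{ij}\partial_i\partial_j . \tag{1}
$$

Here $\partial_j=\partial/\partial r_j$, $D_{jj}=2$, $D_{j,j\pm1}=-1$, and the other entries of $D$ vanish. We assume only that $V(r)+pr$ is continuous and bounded below.

Let $E_N$ be the infimum of $\langle H_N\rangle$ over real normalized $\psi\in C_c^\infty(J^N)$. Multiply two such functions of adjacent groups of bonds. The cross term in $K$ vanishes because $\int\psi\,\partial_j\psi=0$, so $E_{N+N'}\le E_N+E_{N'}$ [3]. The enthalpy per particle therefore exists:

$$
\mu(p)=\lim_{N\to\infty}E_N/N=\inf_N E_N/N . \tag{2}
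$$

Define the one-variable problem

$$
\mathcal E(\gamma,p)=\inf\operatorname{spec}\Big(-\gamma\frac{d^2}{dr^2}+V+pr\Big). \tag{3}
$$

The physical dimer has $\gamma=1$. Changing $\gamma$ multiplies its De Boer number by $\sqrt\gamma$. Our main result is

$$
\boxed{\ \mathcal E(8/\pi^2,p)\ \le\ \mu(p)\ \le\ \mathcal E(1,p).\ } \tag{4}
$$

The constant $8/\pi^2$ cannot be increased, and the constant $1$ cannot be decreased. The upper bound is the $N=1$ case of (2) and is due to Ref. [3].

## III. LIQUID PHASE AND ITS KINETIC ENERGY

Instead of dividing the kinetic energy among particles, we divide its square root among bonds. Let $S$ be the symmetric matrix on $\mathbb Z$ with Fourier symbol $2|\sin(q/2)|$:

$$
S_{ji}=\frac{4/\pi}{1-4(j-i)^2}. \tag{5}
$$

Its square has symbol $2-2\cos q$ and agrees with $D$ on $1,\dots,N$. Thus

$$
\langle K\rangle=\frac12\sum_{j\in\mathbb Z}\int g_j^2,\qquad g_j=\sum_{i=1}^N S_{ji}\,\partial_i\psi . \tag{6}
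$$

For $1\le j\le N$, let $\int'$ denote integration over all bonds except $r_j$. Let $u_j(r_j)=\int'\psi^2$ be the distribution of that bond. The terms with $i\ne j$ in $\psi g_j$ are total derivatives, so

$$
\int'\psi g_j=\frac12S_{jj}\,u_j'=\frac2\pi u_j' .
$$

The Schwarz inequality gives $(2u_j'/\pi)^2\le u_j\int'g_j^2$. Divide by $u_j$ where it is positive, integrate over $r_j$, and discard the remaining $g_j$ in (6). The result is

$$
\langle K\rangle\ \ge\ \frac8{\pi^2}\sum_{j=1}^N\int\Big(\frac{d\sqrt{u_j}}{dr}\Big)^2dr . \tag{7}
$$

The Schwarz step is that of the Hoffmann-Ostenhof inequality and of the superadditivity of Fisher information [7]. The new ingredient is to apply it to the nonlocal combinations $g_j$.

Each $\sqrt{u_j}$ is normalized, compactly supported and, by (7), in $H^1$. It is therefore an admissible trial function for (3). Hence $E_N\ge N\mathcal E(8/\pi^2,p)$ for every $N$, which proves (4).

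For $V=\frac12kr^2$ on $\mathbb R$ and $p=0$, the phonon zero-point energy is $\mu=2\sqrt k/\pi$, while $\mathcal E(\gamma,0)=\sqrt{\gamma k/2}$. These agree precisely at $\gamma=8/\pi^2$, so the lower constant is optimal. The upper constant is dealt with in Section IV C.

Equation (7) also constrains the structure of the liquid. Suppose the operator (3) with $\gamma=8/\pi^2$ has a normalized ground state $\phi_0$ and a spectral gap $\Delta$. Let $\bar u=N^{-1}\sum_ju_j$. Convexity of $\int u'^2/u$ and the spectral theorem give

$$
1-\Big(\int\phi_0\sqrt{\bar u}\,dr\Big)^2\le\frac{\langle H_N\rangle/N-\mathcal E(8/\pi^2,p)}{\Delta}. \tag{8}
$$

## IV. ZERO-PRESSURE ANALYSIS

### A. Morse potential

Measure $r$ from the minimum of the potential and write

$$
V=a^2U,\qquad U=y^2-2y,\qquad y=e^{-r},\qquad a^{-1}=\sqrt2\,\pi\lambda_0 .
$$

The well depth is $a^2$, and $E^*=\mu(0)/a^2$. Morse's solution [8] is $\mathcal E(\gamma,0)=-(a-\sqrt\gamma/2)_+^2$, where $x_+=\max(x,0)$. Equation (4) becomes

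$$
-(1-2\lambda_0)_+^2\ \le\ E^*\ \le\ -(1-\pi\lambda_0/\sqrt2)_+^2 . \tag{9}
$$

For small $\lambda_0$ the usual Gaussian state gives a better upper bound. Let $\psi^2$ have covariance proportional to $D^{1/2}$, with average bond variance $v$. As $N\to\infty$, the kinetic energy per bond tends to $2/(\pi^2v)$.

A bond of variance $v_j$ with optimal mean has $\langle U\rangle=-e^{-v_j}$, and the average of these values is at most $-e^{-v}$. Thus $E^*\le4\lambda_0^2/v-e^{-v}$. The choice $v=2\lambda_0$ gives

$$
E^*\le2\lambda_0-e^{-2\lambda_0}. \tag{10}
$$

Together, (9) and (10) imply $-4\lambda_0^2\le E^*+1-4\lambda_0\le0$. The initial slope is therefore exactly $4$, in place of the value $3.4361$ of Ref. [1].

### B. Refinement near dissociation

The lower bound (9) stays negative up to $\lambda_0=1/2$, beyond the dimer threshold. We now close this interval.

Let $V$ be any admissible potential that tends to zero at $+\infty$, is nonnegative for $r<r_0$, and is nonpositive for $r>r_0$. For $0\le t\le1$, let $M$ be the symmetric matrix on $\mathbb Z$ with symbol $\sqrt{1-t\cos q}$. Define $\gamma_t=\frac12(SM)_{00}^2$. An elementary integration gives

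$$
\gamma_t=\frac{8b(t)^2}{\pi^2},\qquad
b(t)=\frac12\Big[\sqrt{1-t}+\frac{1+t}{\sqrt{2t}}\arcsin\sqrt{\frac{2t}{1+t}}\Big],
$$

so that $\gamma_0=8/\pi^2$ and $\gamma_1=1$.

Take a $C^1$ function $w$ and a constant $k\ge0$, and write $w_j=w(r_j)$. Put $W_j=\sqrt{2\gamma_t}\,(w_j-k)$ for $1\le j\le N$, and $W_j=0$ otherwise. Expanding

$$
\frac12\sum_{j\in\mathbb Z}\int[g_j-(MW)_j\psi]^2\ge0
$$

and integrating by parts yields

$$
\langle K\rangle\ge\gamma_t\Big\langle-\sum_j\big[w_j'+(w_j-k)^2\big]+t\sum_{j<N}(w_j-k)(w_{j+1}-k)\Big\rangle . \tag{11}
$$

To choose $w$, write $\mathcal E(\gamma_t,0)=-\gamma_tk_0^2$ with $k_0\ge0$. Pick $s\in J$ with $s<r_0$, such that all $r_j>s$ on the support of $\psi$. Solve

$$
\phi''=(V/\gamma_t+k_0^2)\phi,\qquad\phi(s)=0,\qquad\phi'(s)=1 .
$$

This solution is positive on $(s,\infty)$. Otherwise its first arch, extended by zero, would be a minimizer of (3) with a kink.

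The function $\chi=\phi'+k_0\phi$ is nonnegative. For $r\le r_0$ this follows from the convexity of $\phi$. For $r>r_0$ we have $\chi'\le k_0\chi$. A negative value of $\chi$ would then force $(e^{k_0r}\phi)'\le-ce^{2k_0r}$ from that point on, with $c>0$, contradicting positivity.

Thus $w=\chi/\phi$ is nonnegative, and it satisfies $V=\gamma_t(w'+w^2-2k_0w)$. For $t<1$ take $k=k_0/(1-t)$ in (11) and discard the products $w_jw_{j+1}\ge0$. The terms linear in $w$ cancel, apart from nonnegative end terms. This leaves $E_N\ge-\gamma_tk^2[(1-t)N+t]$, and hence

$$
\mu(0)\ \ge\ \sup_{0\le t<1}\frac{\mathcal E(\gamma_t,0)}{1-t}. \tag{12}
$$

For the Morse chain this reads $E^*\ge-[1-2b(t)\lambda_0]_+^2/(1-t)$. It improves on (9) for $3/8<\lambda_0<1/2$.

If the physical dimer is unbound, take instead $t=1$ and $k=k_0=0$. Then

$$
\langle H_N\rangle\ge\Big\langle\sum_{j<N}w_jw_{j+1}\Big\rangle\ge0\qquad\text{for every }N. \tag{13}
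$$

### C. Zero-pressure phase diagram

For every potential of Section IV B, Eqs. (4) and (13) show that **the chain has negative energy if and only if the dimer is bound**.

In that case a gas of clusters with $N$ bonds has energy per particle $E_N/(N+1)$. This exceeds $E_N/N\ge\mu(0)$, as Law and Feldman observed. There is consequently one zero-pressure binding transition, from the condensed phase to a monoatomic gas. For the Morse chain it occurs at exactly $\lambda_0=\sqrt2/\pi$.

This also completes the optimality statement. Given $\gamma<1$, choose $\lambda_{02}<\lambda_0<\lambda_{02}/\sqrt\gamma$. Then $\mathcal E(\gamma,0)<0=\mu(0)$, so the upper bound in (4) fails if $1$ is replaced by $\gamma$.

## V. FINITE PRESSURE

### A. Equation of state

The function $\mu(p)$ is concave, and its one-sided derivatives give the mean bond variable. For $0\le p_1<p<p_2$, Eq. (4) gives

$$
\frac{\mathcal E(8/\pi^2,p_2)-\mathcal E(1,p)}{p_2-p}\le\mu'(p\pm)\le\frac{\mathcal E(1,p)-\mathcal E(8/\pi^2,p_1)}{p-p_1}. \tag{14}
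$$

As a check, take impenetrable point particles. The eigenvalue (3) is $(\gamma p^2)^{1/3}$ times the modulus of the first Airy zero, so (4) reads $2.18\le\mu/p^{2/3}\le2.34$. The exact free-fermion value is $(3\pi)^{2/3}/2\simeq2.23$.

In the Morse gas, $\lambda_0\ge\lambda_{02}$, we have $\mu(0)=0$ and $V\le0$ on $r>0$. Hence $\mu'(p\pm)\le\mu(p)/p\le2.34\,p^{-1/3}$. This excludes the $p^{-1/2}$ growth of the bond length found in Ref. [1] as $p\to0$.

### B. Critical region

For the Morse chain put $a=\frac12+\kappa$, so that the dimer energy is $-\kappa^2$. Let $\ell=\ln(1/\kappa)$ and $p=P\kappa^3\ell^2$, with $P\ge0$ fixed. We prove that, as $\kappa\to0^+$,

$$
\mu(p)=\kappa^2\ell\,[\Phi(P)+o(1)],\qquad
\Phi(P)=\min_{\xi>0}\Big(\beta\xi^2-\xi+\frac P\xi\Big),\qquad\beta=\frac{\pi}{2\sqrt3}. \tag{15}
$$

This is the mean-field form of Ref. [5], derived here from a pure pair potential. The logarithmic estimates adapt ideas of Dyson and of Lieb and Yngvason [9].

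Let $f=e^{-y/2}$ and $\delta=a^2-\frac14=\kappa+\kappa^2$. Note that $\int Uf^2dr=-1$. Substituting $\psi=F\prod_jf(r_j)$ gives the identity

$$
\langle H_N\rangle=\int\prod_jf(r_j)^2\Big\{\frac12|\nabla F|^2+\Big[\frac14\sum_{j<N}y_jy_{j+1}+\sum_j\big(\delta\,U(r_j)+pr_j\big)\Big]F^2\Big\}, \tag{16}
$$

where $\nabla$ acts on the particle positions.

The relative coordinates of three consecutive particles, with bonds $r,r'$, form a Euclidean plane. Polar coordinates in this plane are given by

$$
r=\sqrt2R\sin\theta,\qquad r'=\sqrt2R\sin(\pi/3-\theta),\qquad dr\,dr'=\sqrt3\,R\,dR\,d\theta .
$$

**Upper bound.** Fix $\xi>0$ and put $\rho=\xi\kappa\ell$, $N=\lceil\ell^2\rceil$ and $R_1=1/(\rho\ell^2)$. Let $h(R)$ be $0$ for $R\le\ell$, $1$ for $R\ge R_1$, and linear in $\ln R$ in between. Take

$$
F=\Theta\,e^{-\rho\sum_jr_j/2},\qquad\Theta=\min_jh(R^{(j)}),
$$

where $R^{(j)}$ is the radius of the $j$th triple.

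Without the factor $\Theta$, the bonds are independent with density $f^2e^{-\rho r}/\Gamma(\rho)\le C\rho$. In this measure $\langle U\rangle=-\rho+\rho^2$, $\langle|U|\rangle\le C\rho$ and $\langle r_+\rangle=(1+o(1))/\rho$.

Even when one bond is fixed, the probability that $\Theta<1$ is at most $C\rho R_1+CN(\rho R_1)^2=O(\ell^{-2})$. The norm therefore tends to one, and the last sum in (16) contributes at most $-\kappa\rho+p/\rho+o(\kappa^2\ell)$ per bond.

The products $y_jy_{j+1}$ occur only at $R^{(j)}\ge\ell$, and each contributes $O(\rho^2e^{-\ell/2})$. The exponential factor in $F$ affects only the two end particles. For any $\alpha>0$, the total kinetic term is therefore at most $\frac12(1+\alpha)\langle|\nabla\Theta|^2\rangle+C_\alpha\rho^2$. The second part is negligible after division by $N$.

Finally, $|\nabla\Theta|^2\le\sum_jh'(R^{(j)})^2$. The wedge $0<\theta<\pi/3$ gives

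$$
\frac12\langle h'^2\rangle\le(1+o(1))\,\frac{\rho^2}{2}\,\frac{\sqrt3\,\pi/3}{\ln(R_1/\ell)}=(1+o(1))\frac{\beta\rho^2}{\ell},
$$

and negative bonds add only $O(\rho^2/\ell^3)$. Since $\mu\le E_N/N$, letting $\alpha\to0$ and minimizing over $\xi$ proves the upper bound in (15).

**Lower bound.** Fix $0<\alpha<1$. Define $\Phi_\alpha$ like $\Phi$, but with the positive terms multiplied by $1-\alpha$ and the negative term by $1+\alpha$. Then $\Phi_\alpha\to\Phi$ as $\alpha\to0$. Put $\mu_*=\kappa^2\ell(\Phi_\alpha-\alpha)$.

Choose $n$ with $(n-1)(n-2)>(1-\alpha/2)n(n+1)$, and divide the chain into blocks of $n+1$ bonds. In (16), discard the kinetic energy of the boundary particles and the products $y_jy_{j+1}$ that straddle them. Each block now consists of $n$ particles between two fixed ones, with $L=\sum r_j$ fixed. It suffices to bound its energy below by $(n+1)\mu_*$ for every $L$.

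The function $U(r)+\min(r,0)$ is at least $-2$ and diverges as $r\to-\infty$. Also $p<\delta$ for small $\kappa$. We can thus fix $s$ so that the block potential exceeds $\delta\gg|\mu_*|$ whenever some $r_j<-s$, and discard those configurations. We also require $\int_{-s}^\infty Uf^2dr>-1-\alpha/2$.

The remaining configurations form a simplex $\Omega$. On it the weight $\omega=\prod f(r_j)^2$ lies between a positive constant and $1$. With brackets now denoting the uniform average over $\Omega$, we must show

$$
T+\delta\sum_j\langle\omega U(r_j)F^2\rangle+[pL-(n+1)\mu_*]\langle\omega F^2\rangle\ge0, \tag{17}
$$

where

$$
T=\Big\langle\omega\Big(\frac12|\nabla F|^2+\frac14\sum y_jy_{j+1}F^2\Big)\Big\rangle .
$$

Write $F=c+G$ with $\langle G\rangle=0$. The Poincaré and trace inequalities on a simplex of fixed dimension, rescaled to size $L\ge1$, give

$$
\langle G^2\rangle\le CL^2T,\qquad
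\langle|U(r_j)|F^2\rangle\le C\big(L^{-1}\langle F^2\rangle+\langle F^2\rangle^{1/2}T^{1/2}\big). \tag{18}
$$

Applied to $G$, they also give $\langle|U(r_j)|G^2\rangle\le CLT$. We now choose a large $\Lambda$, then a small $\eta$, then a large $L_0$, and finally let $\kappa\to0$.

(i) *Long blocks, $L\ge\Lambda/(\kappa\ell)$.* By (18), the first two terms of (17) are at least $-C(\Lambda^{-1}+\ell^{-1})\kappa^2\ell\,\langle\omega F^2\rangle$. For large $\Lambda$ the third term dominates. If $P=0$ this is because $\Phi_\alpha-\alpha<0$. If $P>0$ it is because $pL\ge P\Lambda\kappa^2\ell$.

(ii) *Short blocks, $L\le L_0$.* Here $y_jy_{j+1}$ has a positive lower bound independent of $\kappa$. It dominates the other terms for small $\kappa$.

(iii) *Intermediate blocks.* At fixed $r_j$, the density of $r_j$ on $\Omega$ is asymptotic to $n/L$, and the other bonds are large with probability tending to one. Thus, for $L\ge L_0$,

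$$
\langle\omega\rangle\ge1-\eta,\qquad\langle\omega U(r_j)\rangle\ge-\frac nL\Big(1+\frac\alpha2+\eta\Big).
$$

Use $|F^2-c^2|\le\eta c^2+2G^2/\eta$ together with (18). Replacing $F$ by $c$ in the last two terms of (17) then costs at most

$$
C\eta(\delta/L+\kappa^2\ell)c^2+C_\eta(\delta L+\kappa^2\ell L^2)T .
$$

The coefficient of $T$ here is $O(1/\ell)$.

It remains to bound $T$ from below. For each of the $n-2$ triples of mobile particles, consider the region

$$
R_0\le R\le\eta L,\qquad\eta\le\theta\le\pi/3-\eta ,
$$

in which the center of the triple, the other particles and the block ends are at least $4\eta L$ apart. These regions are disjoint: the two bonds of the triple are shorter than $2\eta L$, and all other bonds are at least $3\eta L$. For large $R_0$ and $L_0$ we have $\omega\ge1-\eta$ in each region. The volume of the remaining orthonormal coordinates, divided by $|\Omega|$, is at least $\sqrt3\,n(n-1)(1-C\eta)/L^2$.

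Along a ray, write $F(R)=F(R')+\int_{R'}^R\partial_RF$ and average over $R'\in[R_0,2R_0]$, where $y_jy_{j+1}$ is bounded below. The Schwarz inequality gives

$$
\int_{R_0}^{\eta L}\Big[\frac12(\partial_RF)^2+\frac14y_jy_{j+1}F^2\Big]R\,dR\ \ge\ \frac{F(\tilde R)^2}{2\ln L+C_\eta}
$$

for every $\tilde R\in[\eta L/2,\eta L]$.

Average over $\tilde R$, integrate over the other coordinates, and use $F^2\ge(1-\eta)c^2-G^2/\eta$. By (18), the $G$ term costs at most $C_\eta T/\ln L$. Since $\ln L\le\ell$, we obtain

$$
T\ge(1-C\eta)\,\beta\,\frac{n(n-1)(n-2)}{L^2\ell}\,c^2 .
$$

Set $\xi=n/(L\kappa\ell)$. The left side of (17) is then at least $(n+1)\kappa^2\ell c^2$ times

$$
\Big(1-\frac\alpha2-C\eta\Big)\beta\xi^2-\Big(1+\frac\alpha2+C\eta\Big)\xi+(1-\alpha)\frac P\xi-\Phi_\alpha+\alpha-C\eta .
$$

This is nonnegative for small $\eta$. Letting $\alpha\to0$ completes the proof of (15).

**Critical behavior.** With $\tau=1-\lambda_0/\lambda_{02}=\kappa/a$, the case $P=0$ reads

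$$
E^*=-\frac{\sqrt3}{2\pi}\,\tau^2\ln\frac1\tau\;[1+o(1)]. \tag{19}
$$

The ratio of the binding energy per particle to that of the dimer therefore diverges logarithmically. The product state of Ref. [3] gives the ratio $1$.

For $P>0$, concavity allows (15) to be differentiated. The density is $\xi\kappa\ell\,[1+o(1)]$, where $\xi$ is the positive root of $P=2\beta\xi^3-\xi^2$. Since density increases with pressure, its zero-pressure limit is at most $[\sqrt3/\pi+o(1)]\kappa\ell$. Evaporation is continuous.

## VI. APPLICATIONS AND DISCUSSION

### A. Molecular substances

Table I evaluates (9) and (10) for the Morse parameters of Ref. [1], with the endpoints rounded outward.

**Table I.** Reduced cohesive energies of the nearest-neighbor Morse chain.

| Substance | $\lambda_0$ | Proved range of $-E^*$ | $-E^*$ in Ref. [1] |
|---|---|---|---|
| $\mathrm H_2$ | 0.2819 | 0.139–0.191 | 0.1596 |
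| $\mathrm D_2$ | 0.1994 | 0.310–0.362 | 0.3766 |
| Ne | 0.1124 | 0.573–0.601 | 0.6326 |
| Ar | 0.0343 | 0.865–0.868 | 0.8839 |

The last three published values lie outside the allowed range. The estimate of Ref. [1] is variational for an auxiliary single-bond action, but not for the chain itself.

For argon the Morse spectrum gives $\Delta=a^2(8\lambda_0-32\lambda_0^2)$. The right side of (8) is then below $0.011$ for the ground state of a long chain, so its bond distribution is also closely determined.

In this model $^4$He, with $\lambda_0=0.4456$, is condensed. Helium-3 and the spin-polarized hydrogen isotopes are monoatomic gases.

### B. Distant neighbors

Now let all pairs interact through $V=g(r^{-12}-r^{-6})$, at zero pressure. Let $\mathcal E^*(\lambda)$ be the dimer energy in units of the well depth, as a function of De Boer's number $\lambda$. Put $\zeta=\sum_{k\ge1}k^{-6}=\pi^6/945$. Every thermodynamic limit point $E^*$ of the reduced energy per particle satisfies

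$$
\zeta^2\,\mathcal E^*\Big(\frac{2\sqrt2}{\pi}\,\zeta^{-5/6}\lambda\Big)\le E^*\le\mathcal E^*(\lambda). \tag{20}
$$

The two numerical factors are $\zeta^2\simeq1.035$ and $(2\sqrt2/\pi)\zeta^{-5/6}\simeq0.888$.

For the lower bound, discard the repulsion of distant neighbors. Convexity gives

$$
\sum_j(r_j+\dots+r_{j+k-1})^{-6}\le k^{-6}\sum_jr_j^{-6}.
$$

We may therefore apply (4) to $g(r^{-12}-\zeta r^{-6})$, which is a rescaled Lennard-Jones potential.

For the upper bound, note that

$$
V(r+r')\le\Big(\frac r{r+r'}\Big)^6V(r)\le(1+r')^{-6}V(r).
$$

In a product of one-bond states of negative energy we have $\langle V\rangle<0$, so every distant pair has negative expectation. If the dimer is unbound, the bound $E^*\le0$ follows by spreading the particles apart.

The evaporation point is again exact. Suppose the dimer is unbound, and let $\psi$ be supported where all $r_j>s$, with $0<s<1$. The solution of $\phi''=V\phi$ with $\phi(s)=0$ and $\phi'(s)=1$ is positive on $(s,\infty)$.

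Increase $g$ to the largest value for which this remains true. At that value the asymptotic slope of $\phi$ vanishes, since otherwise positivity would persist for slightly larger $g$. Thus $\phi$ is bounded and $\phi'=O(r^{-5})$. Also $w=\phi'/\phi>0$, because $\phi$ is first convex and then concave. The function

$$
I=\phi^2(rw)'=\phi\phi'-r\phi'^2+rV\phi^2
$$

satisfies $I(s)=-s$, $I(\infty)=0$ and $I'=(r^2V)'\phi^2/r$. Since $r^2V$ first decreases and then increases, $I<0$ throughout. Hence $rw$ decreases, which implies

$$
\frac1{w(r+r')}\ge\frac1{w(r)}+\frac1{w(r')}. \tag{21}
$$

Let $x_i$ be the particle positions and $w_{ij}=w(x_j-x_i)$. For $\Psi=\prod_{i<j}\phi(x_j-x_i)$, the standard Jastrow identity [10] and (21) give

$$
\frac{H\Psi}{\Psi}=\sum_{i<j<k}\big[w_{ij}w_{jk}-w_{ik}(w_{ij}+w_{jk})\big]\ge0 .
$$

Writing $\psi=\Psi F$ shows that $\langle H\rangle\ge0$ at the increased coupling. The same holds at the original coupling, because $\langle H\rangle$ is affine in $g$ and nonnegative at $g=0$. Together with (20), this proves the criterion suggested in Ref. [2] for Lennard-Jones matter with any number of particles.

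### C. Remaining questions

We have not proved the algebraic correlations of the Luttinger liquid. Equation (14) limits the size of any density jump at positive pressure, but does not exclude one. The critical law (15) has been established here only for the nearest-neighbor Morse chain.
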